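# Monoidal Streams beyond Productivity, and the Exact Role of Measurability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lavore, de Felice and Román proved that, over a productive symmetric monoidal category, monoidal streams are sequences of processes up to observational equivalence. We prove this under a strictly weaker hypothesis, *countable productivity*, which every small symmetric monoidal category acquires in a full extension with the same finite stages. For Markov kernels on any suitably closed class of subsets of standard Borel spaces, the new hypothesis is necessary and sufficient, and it holds exactly when all the spaces are universally measurable. In particular, the theorem is true for standard Borel spaces, where streams are controlled processes up to feedback policies. It is false for general measurable spaces, where the terminal sequence does not converge at any ordinal below $(2^{\aleph_0})^+$.

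**Keywords:** monoidal stream, final coalgebra, observational equivalence, Markov kernel, universal measurability.

## 1 Introduction

**Continuous dataflow.** A stochastic dataflow program describes an infinite random signal by a recursive equation. For example, a random walk with Gaussian steps is written
$$\mathsf{walk}=0\ \ \mathrm{Fby}\ \ (\mathrm{Normal}(0,1)+\mathsf{walk}).$$
The monoidal streams of Di Lavore, de Felice and Román [7] interpret such programs in a final coalgebra built from a symmetric monoidal category. For this program, the natural base is a category of Markov kernels.

**Two notions of equality.** Two programs are observationally equivalent when all their finite truncations agree. Equality in the final coalgebra implies this. The main structural theorem of [7, Theorem 4.11] is the converse, for *productive* categories. Finitely supported distributions form a productive category, and the authors expect their description of stochastic streams to extend to measurable spaces [7, Section 7].

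However, Markov kernels between standard Borel spaces are not productive (Example 4.3). We determine what becomes of the theorem for these and for more general spaces.

### 1.1 Contributions

We keep observational equivalence unchanged and weaken the hypothesis under which it is equality of streams.

1. Observational sequences form the final coalgebra over every *countably productive* category (Theorem 2.6). This strictly extends the theorem of [7].
2. Every small symmetric monoidal category embeds fully in a countably productive one with the same finite stages (Theorem 3.1). So, with no hypothesis, observational equivalence is equality in a final coalgebra over an extension of the base.
3. For Markov kernels on a *Giry class* of spaces, countable productivity is equivalent to the conclusion of the theorem, and to universal measurability of all the spaces (Theorem 4.6). There is a dichotomy: the terminal sequence converges at $\omega$ or at no countable ordinal.
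4. The theorem fails for kernels between all measurable spaces (Corollary 4.7). Over standard Borel spaces, streams are transition laws modulo equality under all feedback policies (Theorem 5.2).

### 1.2 Related work

**Streams.** Equality by truncation goes back to Sprunger and Katsumata [19] in the cartesian case. The journal version [8] of [7] retains productivity. Bonchi, Di Lavore and Román [4] identify effectful streams with causal processes in the presence of conditionals and ranges. For Markov categories these assumptions imply productivity [7], so they exclude the kernels studied here. Comfort and de Felice [5] define a different semantics directly from compatible finite observations.

**Combs.** Finite stages are coend combs, which Hefford and Comfort [11] compare with extensional combs. Houghton-Larsen's universal dilations [12] play a role similar to productivity. Stein and Széles [20] show that a comb of Borel kernels is not determined by its composite; Example 4.3 is an adaptation of their example.

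**Flatness and completions.** Cofilteredness conditions are used to construct final coalgebras by Leinster [16] and by Karazeris, Matzaris and Velebil [14]. Theorem 2.6 adapts the familiar commutation of countable limits with countably filtered colimits (see [2]). Section 3 uses Day convolution [6] on the completion under connected limits. Lorenzin and Zanasi [17] use a related completion to adjoin infinite tensor products.

**Thick sets.** Counterexamples built from non-measurable sets of outer measure one go back to Sparre Andersen and Jessen [3]. Faden [9] characterizes the existence of regular conditional probabilities by perfectness. These results concern the existence of measures and conditionals. Here we must separate two processes that exist and have the same observable laws, and for that we introduce an invariant of their hidden memory.

### 1.3 Synopsis

Section 1.4 fixes notation. Sections 2 and 3 concern general symmetric monoidal categories. Section 4 proves the dichotomy for Markov kernels, and Section 5 describes Borel streams. The two longest proofs are given in full in the appendices. We work with the axiom of choice.

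### 1.4 Prelude: the terminal sequence

Let $\mathsf C$ be an essentially small symmetric monoidal category. As in [7], large examples are taken inside a Grothendieck universe. We write composition diagrammatically and omit coherence maps and symmetries.

For a sequence of objects $\mathbb X=(X_0,X_1,\dots)$, let $\mathbb X^+$ be its tail, $\mathbb X^{+n}$ its $n$-th tail, and $M\cdot\mathbb X=(M\otimes X_0,X_1,\dots)$. On functors $Q\colon(\mathsf C^{\mathbb N})^{op}\times\mathsf C^{\mathbb N}\to\mathsf{Set}$, define
$$\Phi Q(\mathbb X,\mathbb Y)=\int^{M}\hom(X_0,M\otimes Y_0)\times Q(M\cdot\mathbb X^+,\mathbb Y^+).$$
For $r\colon M\to N$ and $q\in Q(N\cdot\mathbb X,\mathbb Y)$, write $r\cdot q\in Q(M\cdot\mathbb X,\mathbb Y)$ for the action of $r$.

A *slide* $r\colon a\to a'$ from $a\colon X\to M\otimes Y$ to $a'\colon X\to M'\otimes Y$ is a morphism $r\colon M\to M'$ with $a;(r\otimes\mathrm{id})=a'$. Two pairs have the same class $\langle a|q\rangle$ in the coend exactly when a finite zigzag joins them. Each step of the zigzag links $(a,r\cdot q)$ with $(a',q)$, for a slide $r\colon a\to a'$.

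The functor $\Phi$ preserves colimits. Every finitary endofunctor of a locally finitely presentable category has a final coalgebra (see [14]). The final coalgebra $(\mathsf{Stream},\zeta)$ of $\Phi$ is the functor of *monoidal streams*.

The *terminal sequence* is given by $T_0=1$, by $T_{\lambda+1}=\Phi T_\lambda$, and by limits at limit ordinals. It *converges at* $\lambda$ if $T_{\lambda+1}\to T_\lambda$ is invertible, and then $T_\lambda$ is the final coalgebra [1]. The functor $T_{n+1}$ is $\mathsf{Stage}_n$ of [7]. Its elements $\langle f_0|\cdots|f_n|$ are tuples up to sliding morphisms of memories across the bars; a morphism that crosses the last bar disappears.

A *sequence* $f\in\mathsf{Seq}(\mathbb X,\mathbb Y)$ is a family $f_n\colon M_{n-1}\otimes X_n\to M_n\otimes Y_n$ with $M_{-1}=I$. Sequences form a coalgebra under $f\mapsto\langle f_0|f^+\rangle$, where $f^+=(f_1,f_2,\dots)$. Hence $f$ has natural images $[\![f]\!]\in\mathsf{Stream}$ and $[f]_\lambda\in T_\lambda$, with
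$$\zeta[\![f]\!]=\langle f_0|[\![f^+]\!]\rangle,\qquad [f]_{\lambda+1}=\langle f_0|[f^+]_\lambda\rangle .$$
Write $f\approx_\lambda g$ when $[f]_\lambda=[g]_\lambda$. Thus $\approx_\omega$ is *observational equivalence*. Equality of streams implies $\approx_\lambda$ for every $\lambda$, and coincides with $\approx_\lambda$ if the terminal sequence converges at $\lambda$.

**Lemma 1.1.** *Every stream is $[\![f]\!]$ for some sequence $f$.*

*Proof.* Consider pairs of a sequence $f$ and a family of streams $q_n$ with $\zeta q_n=\langle f_n|q_{n+1}\rangle$. They form a coalgebra, by splitting off $f_0$ and shifting. The maps sending a pair to $[\![f]\!]$ and to $q_0$ are coalgebra morphisms, so they agree by finality. Choosing representatives successively shows that every stream occurs as some $q_0$. ∎

**Definition 1.2.** *Observational sequences are final* over $\mathsf C$ if $f\approx_\omega g$ implies $[\![f]\!]=[\![g]\!]$.

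By Lemma 1.1, this says that $[\![-]\!]$ induces an isomorphism $\mathsf{Seq}/{\approx_\omega}\cong\mathsf{Stream}$. This is the conclusion of [7, Theorem 4.11].

## 2 Countably Productive Categories

Productivity asks for one process that factors all representatives of a first step. We show that countably many representatives at a time are enough, and that a much weaker cancellation property suffices.

### 2.1 Cones of slides

A *one-step process* is a class $\langle a|\in\int^M\hom(X,M\otimes Y)$. Any morphism $r\colon M\to N$ gives a one-step process $\langle r|$ from $M$ to $N$, with memory $I$. In a Markov category [10], $\langle a|$ is just the marginal of $a$ on $Y$.

**Definition 2.1** ([7])**.** The category $\mathsf C$ is *productive* if, for each one-step process with representatives $a_i\colon X\to M_i\otimes Y$, there are a morphism $\beta$ and slides $s_i\colon\beta\to a_i$ with the following property. For all $u\colon M_i\otimes A\to U\otimes B$ and $v\colon M_j\otimes A\to V\otimes B$,
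$$\langle(a_i\otimes\mathrm{id}_A);(u\otimes\mathrm{id}_Y)|=\langle(a_j\otimes\mathrm{id}_A);(v\otimes\mathrm{id}_Y)|$$
implies $\langle(s_i\otimes\mathrm{id}_A);u|=\langle(s_j\otimes\mathrm{id}_A);v|$.

**Definition 2.2.** A *diagram of slides* is a nonempty directed graph whose vertices are labelled by representatives $a_i$ of a single one-step process, and whose edges are labelled by slides $r\colon a_i\to a_j$. A *cone* on it is a representative $\beta$ together with slides $s_i\colon\beta\to a_i$ such that
$$\langle s_i;r|=\langle s_j|\qquad\text{for every edge } r\colon a_i\to a_j .$$
The category $\mathsf C$ is *countably productive* if every countable diagram of slides has a cone.

**Proposition 2.3.** *Productive categories are countably productive.*

*Proof.* For an edge $r\colon a_i\to a_j$, apply Definition 2.1 with $A=U=V=I$, $u=r$ and $v=\mathrm{id}$. ∎

### 2.2 The final coalgebra

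**Lemma 2.4.** *If $r,r'\colon M\to N$ satisfy $\langle r|=\langle r'|$, then $r\cdot q=r'\cdot q$ for all $q\in T_n(N\cdot\mathbb X,\mathbb Y)$ and $n\le\omega$.*

*Proof.* It suffices to treat a finite stage $q=\langle q_0|\cdots|q_k|$. For $d\colon M\to E\otimes N$, carry $E$ along in the memory:
$$d*q=\langle(d\otimes\mathrm{id});(\mathrm{id}_E\otimes q_0)\mid\mathrm{id}_E\otimes q_1\mid\cdots\mid\mathrm{id}_E\otimes q_k|.$$
A morphism $E\to E'$ placed after $d$ slides across every bar and disappears. So $d*q$ depends only on $\langle d|$. For $E=I$ it equals $d\cdot q$. ∎

**Lemma 2.5.** *Let a zigzag join $(a,q)$ to $(a',q')$ in $\Phi T_n$, where $n\le\omega$. If a cone on its slides has legs $s$ and $s'$ at the two ends, then $s\cdot q=s'\cdot q'$.*

*Proof.* At a step linking $(a_i,r\cdot q_j)$ with $(a_j,q_j)$, Lemma 2.4 gives $s_i\cdot(r\cdot q_j)=(s_i;r)\cdot q_j=s_j\cdot q_j$. ∎

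**Theorem 2.6.** *Over a countably productive category, the terminal sequence converges at $\omega$. Hence observational sequences are final, and*
$$\mathsf{Seq}/{\approx_\omega}\ \cong\ \mathsf{Stream}\ \cong\ \lim\nolimits_n\mathsf{Stage}_n .$$

*Proof.* The map $\Phi T_\omega\to T_\omega=\lim_n\Phi T_n$ sends $\langle a|(q_n)_n\rangle$ to $(\langle a|q_n\rangle)_n$. We show that it is bijective.

For injectivity, suppose that $\langle a|q_n\rangle=\langle a'|q'_n\rangle$ for all $n$. Choose a zigzag for each $n$, and glue these along their ends $a$ and $a'$. The resulting countable diagram has a cone $\beta$, with legs $s$ and $s'$ at these ends. By Lemma 2.5, $s\cdot q_n=s'\cdot q'_n$ for every $n$. Therefore
$$\langle a|(q_n)_n\rangle=\langle\beta|(s\cdot q_n)_n\rangle=\langle\beta|(s'\cdot q'_n)_n\rangle=\langle a'|(q'_n)_n\rangle .$$

For surjectivity, take a compatible family $\langle a_n|q_n\rangle\in\Phi T_n$. Writing $\tau$ for truncation, compatibility means $\langle a_{n+1}|\tau q_{n+1}\rangle=\langle a_n|q_n\rangle$. Concatenate zigzags witnessing these equations, and take a cone $\beta$ with legs $s_n\colon\beta\to a_n$. By Lemma 2.5, $\tau(s_{n+1}\cdot q_{n+1})=s_n\cdot q_n$. So $\langle\beta|(s_n\cdot q_n)_n\rangle$ is an element of $\Phi T_\omega$, and it maps to the given family.

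The remaining assertions follow from Section 1.4. ∎

### 2.3 Towards a converse

With conditionals, the passage from finite to countable cones is forced by the conclusion of the theorem.

**Proposition 2.7.** *Let $\mathsf C$ be a Markov category with conditionals in which every finite diagram of slides has a cone. Observational sequences are final over $\mathsf C$ if and only if $\mathsf C$ is countably productive.*

*Proof.* One direction is Theorem 2.6. For the other, take a countable diagram of slides with marginal $p\colon X\to Y$; we may add identity edges. Put $H=X\otimes Y$. Let $\beta\colon X\to H\otimes Y$ run $p$ and store copies of its input and output. Conditionals provide slides $c_i\colon\beta\to a_i$.

Enumerate the pairs $(c_i;r,\ c_j)$, over all edges $r\colon a_i\to a_j$, as $(u_k,v_k)_{k\ge1}$, with repetitions allowed. Define two sequences, with input $I$ after time $0$, by
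$$f_0=g_0=\beta,\qquad f_k=\mathrm{copy}_H;(\mathrm{id}\otimes u_k),\qquad g_k=\mathrm{copy}_H;(\mathrm{id}\otimes v_k).$$
We have $\beta;(u_k\otimes\mathrm{id})=\beta;(v_k\otimes\mathrm{id})$. Copying the input $X$ and the output $Y$ gives $\beta;(f_k\otimes\mathrm{id})=\beta;(g_k\otimes\mathrm{id})$.

The actions after time $0$ commute up to symmetry. Replacing them one at a time shows that the first $n$ actions of $f$ and of $g$ have the same composite. Since the later inputs are trivial, all these actions slide into the first one. Hence $f\approx_\omega g$.

By finality, $\langle\beta|[f^+]_\omega\rangle=\langle\beta|[g^+]_\omega\rangle$. Glue the two ends of a witnessing zigzag into one vertex, and take a cone on this finite diagram. By Lemma 2.5, its leg $s$ at that vertex satisfies $s\cdot[f^+]_\omega=s\cdot[g^+]_\omega$. Taking the marginal on the $k$-th output gives $s;u_k=s;v_k$. So the slides $s;c_i$ form a cone on the original diagram. ∎

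## 3 The Countably Productive Extension

Any symmetric monoidal category satisfies our hypothesis once formal connected limits are allowed as memories. Adding these memories changes no finite observation.

**Theorem 3.1.** *Every small symmetric monoidal category $\mathsf C$ has a fully faithful, strong symmetric monoidal functor $J\colon\mathsf C\to\widehat{\mathsf C}$ into an essentially small, countably productive category, such that $J$ is bijective on all finite stages. Consequently,*
$$\mathsf{Stream}_{\widehat{\mathsf C}}(J\mathbb X,J\mathbb Y)\cong\lim\nolimits_n\mathsf{Stage}^{\mathsf C}_n(\mathbb X,\mathbb Y),$$
*and two sequences over $\mathsf C$ are observationally equivalent exactly when they define the same stream over $\widehat{\mathsf C}$.*

*Proof.* The category $[\mathsf C,\mathsf{Set}]$ is closed symmetric monoidal under Day convolution, and $JA=\hom(A,-)$ is a strong symmetric monoidal full embedding into its opposite [6].

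Call $P$ *connected* if $\operatorname{colim}P=1$. Representables are connected, and $\operatorname{colim}(P\otimes Q)=\operatorname{colim}P\times\operatorname{colim}Q$. Fix an uncountable strong limit cardinal larger than the size of $\mathsf C$. Having fewer elements than this cardinal is preserved by Day convolution and by internal homs. Let $\widehat{\mathsf C}$ be the opposite of the category of connected functors satisfying this bound. We omit $J$ on objects.

A natural transformation out of a connected functor lands in one connected component of its target. So, naturally in $R\in\widehat{\mathsf C}$,
$$\widehat{\mathsf C}(P,R\otimes Q)=\operatorname{Nat}(R,[Q,P])=\sum_K\widehat{\mathsf C}(K,R),\tag{1}$$
where $K$ ranges over the components of $[Q,P]$. A diagram of slides lies in a single summand, and $\mathrm{id}_K$ gives a cone on it. Thus $\widehat{\mathsf C}$ is countably productive.

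Let $\widehat T_n$ be its terminal sequence, and note that $\widehat{\mathsf C}(P,M)=P(M)$ for $M\in\mathsf C$. For $\mathbb X,\mathbb Y$ in $\mathsf C$, we prove by induction that $(p,q)\mapsto p\cdot Jq$ is a bijection
$$\int^{M\in\mathsf C}P(M)\times T_n(M\cdot\mathbb X,\mathbb Y)\longrightarrow\widehat T_n(P\cdot\mathbb X,\mathbb Y).\tag{2}$$
For $n=0$ this says that $P$ is connected. For the inductive step, let $K$ range over the components of $[Y_0,P\otimes X_0]$. By (1) and the formula for Day convolution,
$$\sum_KK(N)=(P\otimes X_0)(N\otimes Y_0)=\int^MP(M)\times\hom(M\otimes X_0,N\otimes Y_0).$$
Using (1), the Yoneda lemma and the induction hypothesis, we obtain
$$\begin{aligned}\widehat T_{n+1}(P\cdot\mathbb X,\mathbb Y)&\cong\sum_K\widehat T_n(K\cdot\mathbb X^+,\mathbb Y^+)\\&\cong\int^N\sum_KK(N)\times T_n(N\cdot\mathbb X^+,\mathbb Y^+)\\&\cong\int^MP(M)\times T_{n+1}(M\cdot\mathbb X,\mathbb Y).\end{aligned}$$
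Read upwards, this sends $(p,\langle a|q\rangle)$ to $\langle(p\otimes\mathrm{id});Ja\mid Jq\rangle$, which is the map (2).

Taking $P=I$ in (2) shows that $J$ is bijective on stages. It commutes with truncation, so Theorem 2.6 completes the proof. ∎

## 4 Measurable Streams

We now decide when Markov kernels need no such extension. Let $\mathsf{Krn}$ be the category of measurable spaces and Markov kernels, with the product as tensor.

### 4.1 Interlude: thick sets

Let $S$ be a standard Borel space, and let $GS$ be the standard Borel space of probability measures on it. A subset $A\subseteq S$ always carries the trace of the *Borel* $\sigma$-algebra. It is *thick* for $\mu\in GS$ if it meets every Borel set of positive measure.

Probability measures on $A$ correspond to measures on $S$ for which $A$ is thick, and we write $GA\subseteq GS$ for the set of these. A kernel into $A$ is thus a kernel into $S$ with values in $GA$. We repeatedly use the following observation: if $\varphi$ is Borel and $\varphi^{-1}A$ is thick for $\mu$, then $A$ is thick for $\varphi_*\mu$.

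A set is *universally measurable* if it is measurable for the completion of every $\mu\in GS$. Such a set is thick exactly when it contains a Borel set of measure one.

**Definition 4.1.** A *Giry class* $\Gamma$ assigns to each standard Borel space a $\sigma$-algebra of subsets containing the Borel sets. We require that $\Gamma$ be closed under Borel preimages, and that $A\in\Gamma$ imply $GA\in\Gamma$. The category $\mathsf{Krn}_\Gamma$ is the full monoidal subcategory of $\mathsf{Krn}$ on the sets in $\Gamma$.

Thus $\mathsf{Krn}_\Gamma$ is the Kleisli category of the Giry monad restricted to these spaces.

**Example 4.2.** The following are Giry classes.

- The Borel sets, which give $\mathsf{BorelStoch}$.
- The universally measurable sets. Given such an $A$ and a probability $\Lambda$ on $GS$, choose Borel sets $B\subseteq A\subseteq B'$ whose difference is null for the barycentre of $\Lambda$. Then $GA$ differs from $GB$ by a $\Lambda$-null set.
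- The $\sigma$-projective sets, generated from the Borel sets by complements, countable unions, and Borel images and preimages. Here we use that $\mu\in GA$ exactly when every compact set disjoint from $A$ is null.
- All subsets.

**Example 4.3** (after [20])**.** No $\mathsf{Krn}_\Gamma$ is productive. Let $a\colon1\to[0,1]\times[0,1]$ draw a uniform $y$, store it and output it. Let $u,v\colon[0,1]\times[0,1]\to\{0,1\}$ be given by $u(m,x)=[m=x]$ and $v(m,x)=0$.

The composites of $a$ with $u$ and with $v$ are equal, because $y\ne x$ almost surely for each fixed $x$. Definition 2.1 would then give $\langle a|u|=\langle a|v|$. But feeding the first output back as the second input yields $1$ in one case and $0$ in the other, and the outcome of this experiment is invariant under sliding.

The same argument shows that "countably productive" cannot be replaced by "productive" in Theorem 3.1.

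### 4.2 Universally measurable spaces

We use two standard facts. A measurable map from a subspace into a nonempty standard Borel space extends measurably to the whole space [15, 12.2]. Kernels between standard Borel spaces have conditionals that are jointly measurable in the input and the conditioning variable [13, Theorem 1.25].

**Proposition 4.4.** *If every set in the Giry class $\Gamma$ is universally measurable, then $\mathsf{Krn}_\Gamma$ is countably productive.*

*Proof.* Take a countable diagram of slides between kernels $a_i\colon X\to M_i\times Y$ with common marginal $p\colon X\to Y$. Let $\bar X,\bar Y,\bar M_i$ be nonempty ambient standard Borel spaces. Extend each $a_i$ to the ambient spaces and choose a conditional $c_i\colon\bar X\times\bar Y\to\bar M_i$. For $x\in X$, the kernel $c_i(x,-)$ disintegrates $a_i(x)$ over $p(x)$. Extend each edge $r\colon M_i\to M_j$ to a kernel $\bar r\colon\bar M_i\to\bar M_j$.

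Let $H\subseteq X\times Y$ consist of the pairs $(x,y)$ such that
$$c_i(x,y)\in GM_i\ \text{ for every vertex},\qquad(c_i;\bar r)(x,y)=c_j(x,y)\ \text{ for every edge}.$$
There are countably many conditions, so $H\in\Gamma$.

Fix $x\in X$. Each condition holds for $p(x)$-almost every $y$:

- By universal measurability, $M_i$ contains a Borel set $B$ of full measure for the memory marginal of $a_i(x)$. Then $c_i(x,y)(B)=1$ almost surely.
- Both $c_i;\bar r$ and $c_j$ disintegrate $a_j(x)$, so they agree almost surely.

Hence the law of $((x,y),y)$, with $y\sim p(x)$, lies in $G(H\times Y)$. This defines a kernel $\beta\colon X\to H\times Y$. The restrictions $s_i=c_i|_H\colon H\to M_i$ are slides $\beta\to a_i$, and $s_i;r=s_j$ for every edge. ∎

### 4.3 Non-measurable spaces

A single non-measurable set produces distinct streams that agree far beyond their finite stages.

**Theorem 4.5.** *Let $\Gamma$ be a Giry class and $\lambda$ an infinite ordinal. Assume one of the following:*

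- *$\Gamma$ contains a set that is not universally measurable, and $\lambda$ is countable;*
- *$\Gamma$ is the class of all subsets, and $|\lambda|\le2^{\aleph_0}$.*

*Then there are sequences $f,g$ in $\mathsf{Krn}_\Gamma$, with all input spaces equal to $\{0,1\}$, such that*
$$f\approx_\lambda g\qquad\text{and}\qquad[\![f]\!]\ne[\![g]\!].$$
*Both statements hold over every essentially small full monoidal subcategory of $\mathsf{Krn}$ that contains $\mathsf{Krn}_\Gamma$.*

*Proof sketch.* At each step the process stores two fair coins, and the next input chooses one of them to reveal. The coins are equal in $f$ and opposite in $g$. The process also outputs random points that carry non-measurable labels below $\lambda$.

While these labels decrease, the coin tosses can be postponed by sliding. Once they stop decreasing, the output type determines one coin, and the correlation of the two coins becomes invariant under sliding. Restricting the memory to a thick set lets us prescribe the next label, which proves $f\approx_\lambda g$. Equality of streams would produce an infinite decreasing sequence of ordinals. The full proof is in Appendix A. ∎

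### 4.4 The dichotomy

**Theorem 4.6.** *For a Giry class $\Gamma$, the following are equivalent.*

1. *Every set in $\Gamma$ is universally measurable.*
2. *$\mathsf{Krn}_\Gamma$ is countably productive.*
3. *Observational sequences are final over $\mathsf{Krn}_\Gamma$.*
4. *The terminal sequence over $\mathsf{Krn}_\Gamma$ converges at $\omega$.*
5. *The terminal sequence over $\mathsf{Krn}_\Gamma$ converges at some countable ordinal.*

*Proof.* Proposition 4.4 gives (1)⇒(2), and Theorem 2.6 gives (2)⇒(4). Statement (4) implies both (3) and (5). Each of (3) and (5) makes $\approx_\lambda$ coincide with equality of streams for some countably infinite $\lambda$. By Theorem 4.5, this forces (1). ∎

**Corollary 4.7.** *Observational sequences are final over $\mathsf{BorelStoch}$. They are not final over $\mathsf{Krn}$, where the terminal sequence converges at no ordinal below $(2^{\aleph_0})^+$.*

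*Proof.* Apply Theorem 4.6 to the Borel sets, and Theorem 4.5 to the class of all subsets. ∎

Over $\mathsf{Krn}$, splitting off the first action does not even make observational sequences a coalgebra. If it did, $[\![-]\!]$ would factor through them.

**Example 4.8.** For the $\sigma$-projective sets, finality of observational sequences is independent of ZFC, assuming that an inaccessible cardinal is consistent. It fails in the constructible universe, which has a non-measurable projective set. It holds in Solovay's model of ZFC, where every set of reals definable from a countable sequence of ordinals is Lebesgue measurable [18].

## 5 Borel Streams

For standard Borel spaces, finite stages have a description in the language of stochastic control. Let $\mathbb X$ and $\mathbb Y$ consist of nonempty standard Borel spaces. Write $H_n=\prod_{k<n}(X_k\times Y_k)$ for the space of histories.

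**Definition 5.1.** A *transition law* is a family of kernels $c_n\colon H_n\times X_n\to Y_n$. A *policy* is a family of Borel maps $\pi_n\colon H_n\to X_n$. Together they determine probability measures $\mathbb P^{c,\pi}_n$ on $H_n$: a history $h\in H_n$ is extended by $x=\pi_n(h)$ and $y\sim c_n(h,x)$.

Two transition laws $c,c'$ are *equivalent* if $\mathbb P_n^{c,\pi}=\mathbb P_n^{c',\pi}$ for all $n$ and all policies $\pi$.

A transition law defines a sequence $\hat c$ that stores its history. Its action $\hat c_n\colon H_n\times X_n\to H_{n+1}\times Y_n$ sends $(h,x)$ to the law of $((h,x,y),y)$, with $y\sim c_n(h,x)$.

**Theorem 5.2.** *The map $c\mapsto[\![\hat c]\!]$ induces a bijection from equivalence classes of transition laws to $\mathsf{Stream}(\mathbb X,\mathbb Y)$ over $\mathsf{BorelStoch}$.*

*Proof.* Appendix B. ∎

**Remark 5.3.** The stochastic processes of [7] record only the output laws for fixed input words. When the input spaces are countable, these laws determine every $\mathbb P_n^{c,\pi}$, by summing over input words. For uncountable inputs they do not, by Example 4.3. So policies cannot be omitted from the measure-theoretic statement.

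## 6 Conclusions

Countable productivity suffices for observational sequences to be final, and it is always available in an extension with the same finite stages. For Markov kernels on a Giry class it is also necessary, and the universally measurable sets form the largest such class for which the theorem holds. The extension to measurable spaces anticipated in [7] therefore holds for standard Borel spaces, once processes are compared under feedback policies. For arbitrary measurable spaces, finite observations do not determine a stream.

### 6.1 Further work

**Necessity.** We prove that countable productivity is necessary in the settings of Proposition 2.7 and Theorem 4.6. We do not claim this for every symmetric monoidal category.

**The length of the terminal sequence.** Corollary 4.7 is a lower bound. We have not determined where the terminal sequence over $\mathsf{Krn}$ stops.

## A Non-measurable streams

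We prove Theorem 4.5. Write $2=\{0,1\}$. All stages and streams are computed in a fixed full monoidal subcategory of $\mathsf{Krn}$ as in the statement.

### A.1 The two sequences

**Lemma A.1.** *There are a standard Borel probability space $(\Omega,P)$ and maps $\ell\colon\Omega\to\lambda$ and $b\colon\Omega\to2$ such that every fibre of $(\ell,b)\colon\Omega\to\lambda\times2$ is thick and belongs to $\Gamma$.*

*Proof.* Let $A\subseteq S$ be a set in $\Gamma$ that is not measurable for some $\mu\in GS$. Choose Borel sets $B\subseteq A\subseteq B'$ realizing its inner and outer measure. Let $\nu$ be $\mu$ conditioned on $B'\setminus B$. Both $A$ and its complement are thick for $\nu$.

Put $\Omega=S^{\mathbb N}$ and $P=\nu^{\mathbb N}$. Let $\chi\colon\Omega\to2^{\mathbb N}$ record which coordinates lie in $A$. Each fibre of $\chi$ is a product of thick sets. The product of their trace measures is a probability on that fibre with image $P$, so the fibre is thick. Moreover, preimages of Borel sets under $\chi$ lie in $\Gamma$.

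Compose $\chi$ with a surjection $2^{\mathbb N}\to\lambda\times2$, chosen with Borel fibres when $\lambda$ is countable. ∎

A word $w\in\Omega^n$ is *free* if the labels $\ell$ of its letters strictly decrease, and *locked* otherwise. Every extension of a locked word is locked. For nonempty $w$, let $b(w)$ be the value of $b$ on its last letter. Define $X_n=2$ and
$$\begin{aligned}N_n&=\{(w,e_0,e_1)\in\Omega^n\times2\times2:\ w\text{ is free, or }e_0=b(w)\},\\Y_n&=\{(w,i,e,z)\in\Omega^n\times2\times2\times\Omega:\ w\text{ is free, or }i=1,\text{ or }e=b(w)\}.\end{aligned}$$
These sets belong to $\Gamma$.

Let $\theta$ be a probability on $2\times2$ with uniform marginals. Define $\kappa_n^\theta\colon N_n\times2\to N_{n+1}\times Y_n$ by sending $((w,e_0,e_1),i)$ to the law of
$$\big((wz,e'_0,e'_1),\ (w,i,e_i,z)\big),\qquad(z,e'_0,e'_1)\sim P\otimes\theta .$$
The second component always lies in $Y_n$. The first lies in $N_{n+1}$ whenever $e'_0=b(z)$, and this condition defines a thick set for $P\otimes\theta$. So $\kappa^\theta_n$ is a kernel of the stated type.

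Let $K_n^\theta=(\kappa^\theta_k)_{k\ge n}\in\mathsf{Seq}(N_n\cdot\mathbb X^{+n},\mathbb Y^{+n})$. Since $N_0=2\times2$, we obtain a sequence $\theta\cdot K_0^\theta\in\mathsf{Seq}(\mathbb X,\mathbb Y)$. Let $f$ be this sequence for $\theta$ uniform on $\{00,11\}$, and let $g$ be this sequence for $\theta$ uniform on $\{01,10\}$.

### A.2 Equality at stage $\lambda$

For a strictly decreasing word $t\in\lambda^n$, let $\Omega_t\subseteq\Omega^n$ be the set of words with labels $t$. These words are free, so $w\mapsto\delta_w\otimes\theta$ is a kernel $\iota_t^\theta\colon\Omega_t\to N_n$. Put $F_t^\theta=\iota^\theta_t\cdot K^\theta_n$.

**Lemma A.2.** *If $\gamma\le\lambda$ and every entry of $t$ is at least $\gamma$, then $[F^\theta_t]_\gamma$ does not depend on $\theta$. In particular, $f\approx_\lambda g$.*

*Proof.* We use induction on $\gamma$. The zero and limit cases are immediate.

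Suppose that $\gamma+1\le\lambda$ and that all entries of $t\in\lambda^n$ are at least $\gamma+1$. Then $t\gamma$ is strictly decreasing, with entries at least $\gamma$. Let
$$a\colon\Omega_t\times2\to\Omega_{t\gamma}\times Y_n$$
send $(w,i)$ to the law of $(wz,(w,i,e,z))$, where $z\sim P$ and $e$ is an independent fair coin. This is well defined because $w$ is free and $\ell^{-1}(\gamma)$ is thick. It does not depend on $\theta$.

Both marginals of $\theta$ are uniform, so the first action of $F_t^\theta$ is $a;(\iota^\theta_{t\gamma}\otimes\mathrm{id})$. Its tail is $K^\theta_{n+1}$. Therefore
$$[F^\theta_t]_{\gamma+1}=\big\langle a;(\iota^\theta_{t\gamma}\otimes\mathrm{id})\,\big|\,[K^\theta_{n+1}]_\gamma\big\rangle=\big\langle a\,\big|\,[F^\theta_{t\gamma}]_\gamma\big\rangle ,$$
and the induction hypothesis applies.

For the last assertion, take $t$ empty and $\gamma=\lambda$. ∎

### A.3 Inequality of streams

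A *run from time $n$* is a sequence $h=(h_k)_{k\ge n}\in\mathsf{Seq}(\mathbb X^{+n},\mathbb Y^{+n})$. Its memories $M_k$ may be any objects of the ambient category, with $M_{n-1}=1$. Write its outputs as $(w_k,j_k,e_k,z_k)$.

The run is *consistent from* $w\in\Omega^n$ if, for every finite input word $i_n,\dots,i_k$, almost surely
$$j_l=i_l\quad\text{and}\quad w_l=wz_n\cdots z_{l-1}\qquad(n\le l\le k).$$
This is a countable family of measurable conditions on the outputs. Output laws are invariant under sliding, so consistency is invariant under $\approx_\omega$. The same definition applies to finite tuples of actions.

Let $\mu_k$ be the law of the memory in $M_{k-1}$ when all inputs before time $k$ are $0$. For $m\in M_{k-1}$ and $i\in2$, let $p_i(m)$ be the probability that $h_k(m,i)$ outputs $e_k=1$. Define
$$d_k(h)=\int p_0\,p_1\,d\mu_k,\qquad D(h,h')=\limsup_{k\to\infty}|d_k(h)-d_k(h')|.$$
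Then $D$ is a pseudometric on runs from time $n$.

The sequences $f$ and $g$ are consistent from the empty word. For $k\ge1$ we have $d_k(f)=\tfrac12$ and $d_k(g)=0$, so $D(f,g)=\tfrac12$.

**Lemma A.3.** *If $h\approx_\omega h'$ are consistent from a locked word $w$, then $d_k(h)=d_k(h')$ for every $k$.*

*Proof.* The tuples of actions of $h$ and $h'$ up to time $k$ are joined by finitely many moves, each sliding one kernel across one bar. Every tuple along the way is consistent from $w$.

For any such tuple, $p_0\in\{0,1\}$ holds $\mu_k$-almost everywhere. To see this, run it with all inputs $0$. For almost every joint value of the memory $m\in M_{k-1}$ and the earlier outputs, $h_k(m,0)$ is concentrated on outputs with $j_k=0$ and with $w_k$ equal to $v=wz_n\cdots z_{k-1}$. The word $v$ is locked, so all such points of $Y_k$ have $e_k=b(v)$. Thus $p_0(m)=b(v)$.

A move changes neither $\mu_k$ nor the functions $p_i$, unless it crosses the bar between times $k-1$ and $k$. If a kernel $r$ crosses that bar, the data on the two sides satisfy
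$$\mu'_k=\mu_k;r,\qquad p_i(m)=\int p'_i\,dr(m).$$
When $p_0(m)\in\{0,1\}$, the function $p'_0$ equals $p_0(m)$ almost everywhere for $r(m)$. Hence $\int p'_0p'_1\,dr(m)=p_0(m)p_1(m)$. Integrating against $\mu_k$ shows that the move preserves $d_k$. ∎

**Lemma A.4.** *Suppose that two runs are consistent from $w\in\Omega^n$, have the same stream, and are at positive distance $D$. Then, for some $z\in\Omega$, there are two runs from time $n+1$ that are consistent from $wz$, have the same stream, and are at positive distance.*

*Proof.* Call the runs $h$ and $h'$. Applying $\zeta$ gives a finite zigzag from $(h_n,[\![h^+]\!])$ to $(h'_n,[\![h'^+]\!])$. By Lemma 1.1, each intermediate pair comes from a run. All these runs have the same stream, so all are consistent from $w$. By the triangle inequality, two consecutive ones are at positive distance.

We may therefore assume that there is a slide $r\colon h_n\to h'_n$ with
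$$[\![h^+]\!]=r\cdot[\![h'^+]\!].$$
Let $M$ be the first memory of $h$. For $m\in M$, define runs from time $n+1$ by
$$h^m=\delta_m\cdot h^+,\qquad h'^m=(\delta_m;r)\cdot h'^+ .$$
By naturality, $[\![h^m]\!]=[\![h'^m]\!]$ for every $m$.

Let $\rho=h_n(0)$, a probability on $M\times Y_n$. For $k\ge n+2$, the action of $h^m$ at time $k$ is $h_k$, and averaging its memory law against $\rho$ gives that of $h$. The same holds for $h'^m$ and $h'$, because $h'_n=h_n;(r\otimes\mathrm{id})$. So
$$d_k(h)=\int d_k(h^m)\,d\rho,\qquad d_k(h')=\int d_k(h'^m)\,d\rho .$$
The integrands are measurable and bounded by $1$. The reverse Fatou lemma gives
$$0<D(h,h')\le\int D(h^m,h'^m)\,d\rho .$$

Now apply consistency of $h$ to the countably many input words beginning with $0$. By Fubini's theorem, for $\rho$-almost every $(m,y)$, the run $h^m$ is consistent from $wz$, where $z$ is the last coordinate of $y$. Choose such a pair with $D(h^m,h'^m)>0$. The run $h'^m$ has the same stream as $h^m$, so it too is consistent from $wz$. ∎

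*Proof of Theorem 4.5.* Lemma A.2 gives $f\approx_\lambda g$. Suppose that $[\![f]\!]=[\![g]\!]$. Iterating Lemma A.4 yields letters $z_0,z_1,\dots$ such that each word $z_0\cdots z_{n-1}$ has two runs consistent from it, with the same stream and at positive distance. By Lemma A.3, all these words are free. Then $\ell(z_0)>\ell(z_1)>\cdots$ is an infinite decreasing sequence of ordinals, which is impossible. ∎

## B Borel streams

We prove Theorem 5.2, using three results of descriptive set theory.

- **(K1)** If $A\subseteq Z\times Y$ is analytic, then $\{(\mu,z):\mu(A_z)>0\}$ is analytic (Kondô–Tugué [15, 29.26]).
- **(K2)** An analytic relation has a universally measurable selector on its domain (Jankov–von Neumann [15, 18.1 and 21.10]).
- **(K3)** Let $c\colon Z\to Y$ be a Borel kernel. If $C\subseteq Z\times Y$ is coanalytic and $c(z)(C_z)=1$ for every $z$, then $C$ has a Borel subset with the same property. This is the first reflection theorem [15, 35.10], since the property is $\mathbf\Pi^1_1$ on $\mathbf\Pi^1_1$ by (K1).

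By Corollary 4.7, it suffices to work up to observational equivalence.

**Lemma B.1.** *Every sequence $f$ is observationally equivalent to $\hat c$ for some transition law $c$.*

*Proof.* We construct kernels $s_n\colon H_n\to M_{n-1}$, starting from $s_0=\mathrm{id}_1$. Let $c_n$ be the output marginal of $(s_n\otimes\mathrm{id});f_n$, and let $s_{n+1}$ be a conditional of its memory given its input and output. Then
$$(s_n\otimes\mathrm{id});f_n=\hat c_n;(s_{n+1}\otimes\mathrm{id}).\tag{3}$$
Sliding the $s_n$ across the bars identifies every truncation of $f$ with that of $\hat c$. ∎

**Lemma B.2.** *Two transition laws $c,c'$ are equivalent if and only if $\hat c\approx_\omega\hat c'$.*

*Proof.* Any finite tuple of actions can be run against a policy. The resulting law of histories is invariant under sliding, since the policy does not access the memory. For $\hat c$ this law is $\mathbb P_n^{c,\pi}$. So $\hat c\approx_\omega\hat c'$ implies that $c$ and $c'$ are equivalent.

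Conversely, suppose that they are equivalent, and fix a horizon $N$. Put $A_N=\varnothing$. Working backwards, let $E_n\subseteq H_n\times X_n$ consist of the pairs $(h,x)$ such that
$$c_n(h,x)\ne c'_n(h,x)\quad\text{or}\quad c_n(h,x)\{y:(h,x,y)\in A_{n+1}\}>0,$$
and let $A_n\subseteq H_n$ be its projection. These sets are analytic by (K1).

We claim that $A_0=\varnothing$. The measure $\mathbb P_n=\mathbb P_n^{c,\pi}$ depends only on $\pi_0,\dots,\pi_{n-1}$. So, by (K2) and modification on null sets, we can choose Borel maps $\pi_n$ successively with $(h,\pi_nh)\in E_n$ for $\mathbb P_n$-almost every $h\in A_n$, for $n<N$. Choose the later maps arbitrarily.

Equivalence of $c$ and $c'$ gives $c_n(h,\pi_nh)=c'_n(h,\pi_nh)$ almost surely. So the second alternative in the definition of $E_n$ holds for almost every $h\in A_n$. Thus $\mathbb P_n(A_n)>0$ implies $\mathbb P_{n+1}(A_{n+1})>0$. Since $H_0$ is a point and $A_N$ is empty, the claim follows.

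We now construct Borel sets $B_n\subseteq H_n$ disjoint from $A_n$, starting from $B_0=H_0$. On $B_n\times X_n$, the kernels $c_n$ and $c'_n$ agree, and every section of $A_{n+1}$ is null for them. By (K3), there is a Borel set
$$B_{n+1}\subseteq(B_n\times X_n\times Y_n)\setminus A_{n+1}$$
whose sections all have measure one.

Hence $\hat c_n$ and $\hat c'_n$ restrict to the same kernel $B_n\times X_n\to B_{n+1}\times Y_n$, for $n<N$. The inclusions $B_n\to H_n$ relate these restrictions to $\hat c$, and to $\hat c'$, by equations of the form (3). Sliding them gives $\hat c\approx_N\hat c'$. Since $N$ was arbitrary, $\hat c\approx_\omega\hat c'$. ∎

*Proof of Theorem 5.2.* By Corollary 4.7 and Lemma B.2, the map is well defined and injective on equivalence classes. By Lemmas 1.1 and B.1, it is surjective. ∎
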